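\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\G}{\Gamma}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Diff}{\mathsf{Diff}}
\newcommand{\Homeo}{\mathsf{Homeo}}
\newcommand{\Sing}{\mathsf{Sing}}
\newcommand{\fw}{\operatorname{FW}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Property FW, connected return sets, and a short proof of the smoothability of singular actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
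\maketitle

\begin{abstract}
Lodha, Matte Bon and Triestino proved that if a finitely generated group with property FW acts on a closed manifold by countably singular diffeomorphisms, with no finite orbit, then the action is smooth for a suitable differentiable structure. We give a short proof of this theorem and of its version for general geometric structures. We find an open set that misses the singularities of the generators and whose sets of return times are non-empty and connected in the Cayley graph. The translates of the charts on this set form an invariant atlas. The proof needs no transfinite induction, no Cantor--Bendixson rank and no resolution of singular germs.\footnote{\textbf{MSC2020:} Primary 22D55, 37C85, 57M60.}
\end{abstract}

\section{Introduction}

Fix $r\in[1,\infty]$. A homeomorphism between differentiable manifolds is a \emph{countably singular} $C^r$-diffeomorphism if it is a local $C^r$-diffeomorphism at all but countably many points. (For non-integer $r$, the derivatives of order $\lfloor r\rfloor$ are required to be locally H\"older of exponent $r-\lfloor r\rfloor$.) Such maps from a closed manifold $M$ to itself form a group $\Omega\Diff^r(M)$, and one would like to know which of its subgroups are conjugate to groups of diffeomorphisms. Hall's examples on the circle \cite{Hall} show that even a cyclic subgroup with no finite orbit may fail to be.

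Lodha, Matte Bon and Triestino \cite{LMT} found that a fixed point property of the acting group rules this out. A subset $A$ of a $\G$-set is \emph{commensurated} if $gA\triangle A$ is finite for all $g\in\G$. The group $\G$ has \emph{property $\fw$} if every commensurated subset of every $\G$-set differs from an invariant subset by finitely many points. Countable Kazhdan groups are examples; see \cite{Cor-survey}.

\begin{thm}[{\cite[Theorem 1.1]{LMT}}]\label{t-smooth}
Let $\G$ be a finitely generated group with property $\fw$, let $M$ be a closed differentiable manifold, and let $\rho\colon\G\to\Omega\Diff^r(M)$ be a homomorphism, with $r\in[1,\infty]$. Then at least one of the following is true:
\begin{enumerate}[(i)]
\item $\rho(\G)$ has a finite orbit in $M$;
\item $\varphi\rho(\G)\varphi^{-1}\subset\Diff^r(N)$ for some closed differentiable manifold $N$ and some countably singular $C^r$-diffeomorphism $\varphi\colon M\to N$.
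\end{enumerate}
\end{thm}

In \cite{LMT} this is used to carry Navas's theorem on Kazhdan groups \cite{Navas}, and the work of Brown, Fisher and Hurtado on Zimmer's conjecture \cite{BFH}, over to singular actions. It is obtained there from a more general statement, which covers arbitrary geometric structures and gives $N=M$ in the dimensions where the sphere has only one differentiable structure. We prove that statement in full (Theorem~\ref{t-main}).

To our knowledge, the only earlier proof is the original one. It filters the singular germs by a transfinite tower of groupoids, indexed by Cantor--Bendixson rank, and conjugates the action down the tower. Each conjugacy has to realise finitely many prescribed germs. It is built by surgery, inside a disjoint union of closed manifolds of all isomorphism types. For \emph{finitely} many singularities, Cornulier \cite{Cor-piecewise,Cor-short} independently gave a short argument based on partial actions. That argument does not apply as it stands to countably many singularities, because the set to which it applies property $\fw$ need no longer be commensurated.

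Our approach is to go around the singularities instead of resolving them. It rests on the following statement, in which neither germs nor manifolds appear.

\begin{thm}\label{t-avoid}
Let $\G$ be a group with property $\fw$ and with a finite symmetric generating set $S$. Suppose that $\G$ acts by homeomorphisms on a compact metrisable space $X$, with no finite orbit, and let $K\subset X$ be closed and countable. Then there is an open set $U\subset X\setminus K$ such that, for every $x\in X$, the set $\{g\in\G\colon gx\in U\}$ is non-empty and connected in the Cayley graph of $(\G,S)$.
\end{thm}

Take for $K$ the set of singular points of the generators. An element sending a point of $U$ into $U$ can then be spelled so that the trajectory of that point never meets $K$, so it is regular there. Hence the group spreads the charts on $U$ to an invariant atlas. To prove Theorem~\ref{t-avoid}, we remove the points of $K$ one at a time, in any order, shrinking the open set a little each time. By compactness, all of $K$ is gone after finitely many steps.

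Several ingredients have precedents. The commensurated set in Claim~\ref{c-fw} is an analogue, for paths in the Cayley graph, of the one in \cite[Proposition 2.6]{LMT}, itself inspired by \cite{JNS}, and of the one given by Cornulier's globalisations \cite{Cor-piecewise}. The point of view of keeping the space and changing its atlas is that of the regularisation theorem for continuous actions in \cite[\S2]{Cor-piecewise}. Claim~\ref{c-compact} is in the spirit of Haefliger's compact generation of pseudogroups \cite{Haefliger}, and the nested open sets are as in the proof of Baire's theorem. No result of these papers is used below. What is new, as far as we know, is Theorem~\ref{t-avoid} and the reduction to it.

Section~\ref{s-sets} proves Theorem~\ref{t-avoid} from the definition of property $\fw$. Section~\ref{s-manifolds} constructs the invariant atlas, and then treats the complement about $N=M$.

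\section{Property $\fw$ and return sets in compact spaces}\label{s-sets}

\subsection{Connecting sets}

In this section $\G$, $S$ and $X$ are as in Theorem~\ref{t-avoid}. We may assume that $1\in S$, so that $S^n$ is the ball of radius $n$ in $\G$. The Cayley graph joins $g$ to $sg$ for $s\in S$; thus right translations are graph automorphisms. Paths in a subset of $\G$, and its components, are those of the induced subgraph.

The \emph{return set} of $x\in X$ to $U\subset X$ is $R(x,U)=\{g\in\G\colon gx\in U\}$. It satisfies
\begin{equation}\label{e-equiv}
R(gx,U)=R(x,U)\,g^{-1}.
\end{equation}

\begin{dfn}
An open set $U\subset X$ is \emph{connecting} if $R(x,U)$ is non-empty and connected for every $x\in X$.
\end{dfn}

For example, $X$ is connecting.

\subsection{Avoiding one point}

\begin{lem}\label{l-point}
For every connecting set $U$ and every $p\in X$, there is a connecting set $U'$ with $\overline{U'}\subset U$ and $p\notin U'$.
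\end{lem}

\begin{proof}
Write $U$ as an increasing union of open sets $U_n$ with $\overline{U_n}\subset U$. Since $U$ meets every orbit, the increasing open sets $S^nU_n$ cover $X$. Hence $S^mU_m=X$ for some $m$. As $S$ is symmetric, every point is sent into $U_m$ by an element of $S^m$. In particular, the set
\[T_x=S^{m+1}\cap R(x,U_m)\]
is non-empty for every $x\in X$.

\begin{claim}\label{c-compact}
There is $n\ge m$ such that, for every $x\in X$, any two elements of $T_x$ are joined by a path in $S^n\cap R(x,U_n)$.
\end{claim}

\begin{proof}[Proof of claim]
Fix $a,b\in S^{m+1}$. Let $O_n$ be the set of points $x$ such that $a$ and $b$ are joined by a path in $S^n\cap R(x,U_n)$. The sets $O_n$ are open and increasing. Since $U$ is connecting, they cover the compact set $a^{-1}\overline{U_m}\cap b^{-1}\overline{U_m}$, so one of them contains it. There are only finitely many pairs $(a,b)$, and the claim follows.
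\end{proof}

Put $V=U_n\setminus\{p\}$ and $E_0=S^np$. If $x\notin E_0$, no element of $S^n$ sends $x$ to $p$, so the paths in Claim~\ref{c-compact} lie in $R(x,V)$. Therefore $T_x$ is contained in a single component of $R(x,V)$, which we call $Q_x$.

\begin{claim}\label{c-fw}
There is a finite set $E\supset E_0$ such that $Q_{gx}=Q_x\,g^{-1}$ for all $g\in\G$ and $x\in X$ with $x,gx\notin E$.
\end{claim}

\begin{proof}[Proof of claim]
By \eqref{e-equiv}, the rule $g\cdot(x,Q)=(gx,Qg^{-1})$ defines an action of $\G$ on the set of pairs $(x,Q)$, where $x\in X$ and $Q$ is a component of $R(x,V)$. Consider the subset
\[A=\{(x,Q_x)\colon x\notin E_0\}.\]
Let $s\in S$ and suppose that $x,sx\notin E_0$. Choose $t\in S^m$ with $tsx\in U_m$. Then $t\in T_{sx}$ and $ts\in T_x$. So the components $Q_{sx}$ and $Q_xs^{-1}$ of $R(sx,V)$ both contain $t$, and
\begin{equation}\label{e-gen}
Q_{sx}=Q_x\,s^{-1}.
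\end{equation}
Thus $sA\setminus A$ is finite for every $s\in S$. Since $S$ is symmetric and generates $\G$, the set $A$ is commensurated.

Property $\fw$ gives an invariant set $B$ with $A\triangle B$ finite. Let $E$ consist of $E_0$ and of the first coordinates of the elements of $A\triangle B$. If $x,gx\notin E$, then $(x,Q_x)\in B$. Hence $(gx,Q_xg^{-1})$ belongs to $B$, and therefore to $A$. This is the required equality.
\end{proof}

Let $W=U_m\setminus E$, an open subset of $V$. It meets every orbit. Indeed, an orbit is infinite, so it has a point outside the finite set $S^mE$, and an element of $S^m$ that sends this point into $U_m$ sends it into $W$.

Note that $1\in T_y\subset Q_y$ for $y\in W$. So for $x\in X$ and $g\in R(x,W)$, the component of $g$ in $R(x,V)$ is $Q_{gx}\,g$. If $h$ is another element of $R(x,W)$, then Claim~\ref{c-fw}, applied to the point $gx$ and the element $hg^{-1}$, gives $Q_{hx}\,h=Q_{gx}\,g$. Hence exactly one component of $R(x,V)$ meets $R(x,W)$. Call it $C_x$. By \eqref{e-equiv} we have $C_{gx}=C_x\,g^{-1}$ for all $g$ and $x$. Set
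\[U'=\{x\in X\colon 1\in C_x\}.\]
Then $R(x,U')=C_x$, which is non-empty and connected. A point $x$ lies in $U'$ if and only if some path in $R(x,V)$ joins $1$ to an element of $R(x,W)$, and this is an open condition on $x$. So $U'$ is connecting. Finally, $U'\subset V=U_n\setminus\{p\}$, which gives $\overline{U'}\subset U$ and $p\notin U'$.
\end{proof}

\subsection{Avoiding countably many points}

\begin{proof}[Proof of Theorem~\ref{t-avoid}]
If $K$ is empty, take $U=X$. Otherwise write $K=\{p_1,p_2,\dots\}$, allowing repetitions. Starting from $V_0=X$, Lemma~\ref{l-point} gives connecting sets $V_k$ with $\overline{V_k}\subset V_{k-1}$ and $p_k\notin V_k$. The compact sets $K\cap\overline{V_k}$ decrease, and their intersection is empty because $p_k\notin\overline{V_{k+1}}$. So one of them is empty, and we take $U=V_k$ for this $k$.
\end{proof}

\section{Singular actions on manifolds}\label{s-manifolds}

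We work in the setting of \cite[\S3]{LMT}. Let $d\ge1$ and let $\cG$ be a \emph{groupoid of germs} over $\R^d$. This means a set of germs of local homeomorphisms of $\R^d$ that contains the germs of the identity, is closed under composition and inversion, and is open: each of its elements has a representative all of whose germs lie in $\cG$. A \emph{$\cG$-manifold} is a Hausdorff, second countable manifold with an atlas whose transition maps have their germs in $\cG$. Restrictions of charts to open sets also count as charts.

A homeomorphism $h$ between $\cG$-manifolds is \emph{regular} at $x$ if its germ at $x$, read in charts, lies in $\cG$. The other points form a closed set $\Sing(h)$. Compositions and inverses of regular germs are regular. We call $h$ a \emph{$\cG$-homeomorphism} if $\Sing(h)$ is empty, and an \emph{$\Omega\cG$-homeomorphism} if $\Sing(h)$ is countable. The corresponding groups of self-maps of $M$ are $\Homeo_\cG(M)$ and $\Omega\Homeo_\cG(M)$. The main example is the groupoid $\cD^r$ of germs of $C^r$-diffeomorphisms; its subgroupoid of volume-preserving germs is another.

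\begin{thm}[{\cite[Theorem 3.1]{LMT}}]\label{t-main}
Let $\G$ be a finitely generated group with property $\fw$, let $M$ be a closed $\cG$-manifold of dimension $d$, and let $\rho\colon\G\to\Omega\Homeo_\cG(M)$ be a homomorphism. Then at least one of the following is true:
\begin{enumerate}[(i)]
\item\label{i-orbit} $\rho(\G)$ has a finite orbit in $M$;
\item\label{i-conj} $\varphi\rho(\G)\varphi^{-1}\subset\Homeo_\cG(N)$ for some closed $\cG$-manifold $N$ and some $\Omega\cG$-homeomorphism $\varphi\colon M\to N$.
\end{enumerate}
If $\cG=\cD^r$ and every smooth manifold homeomorphic to $\Sph^d$ is diffeomorphic to $\Sph^d$, then \eqref{i-conj} can be required to hold with $N=M$.
\end{thm}

\subsection{The invariant atlas}

\begin{proof}[Proof of the alternative in Theorem~\ref{t-main}]
Suppose that there is no finite orbit, and write $g$ for $\rho(g)$. Let $S$ be a finite symmetric generating set. By Theorem~\ref{t-avoid}, there is a connecting set $U\subset M$ disjoint from the countable closed set $K=\bigcup_{s\in S}\Sing(s)$. We have:
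\begin{equation}\label{e-regular}
\text{if $x\in U$ and $gx\in U$, then $g$ is regular at $x$.}
\end{equation}
Indeed, a path from $1$ to $g$ in $R(x,U)$ expresses $g$ as $s_k\cdots s_1$, with $s_i\in S$ and $s_{i-1}\cdots s_1x\in U$ for all $i$. So each $s_i$ is applied at a point where it is regular.

Consider all the maps $\kappa\circ g$, where $g\in\G$ and $\kappa$ is a chart of $M$ with domain contained in $U$. Their domains cover $M$, because $U$ meets every orbit. The transition map between two of them is $\kappa'\circ(g'g^{-1})\circ\kappa^{-1}$, and its germs lie in $\cG$ by \eqref{e-regular}. These maps therefore define a closed $\cG$-manifold $N$, with the same underlying space as $M$. Precomposition by an element of $\G$ permutes them, so $\G$ acts on $N$ by $\cG$-homeomorphisms.

Let $\varphi\colon M\to N$ be the identity map. At a point $x\in g^{-1}U$, reading $\varphi$ in a chart $\kappa\circ g$ of $N$ shows that $\varphi$ is regular if and only if $g\colon M\to M$ is. Hence $\Sing(\varphi)$ is contained in the countable set $\bigcup_{g\in\G}\Sing(g)$.
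\end{proof}

\begin{rem}
The same proof shows that \eqref{i-orbit} can be sharpened to: \emph{some singular point of a generator has a finite orbit}. It is enough to see that Lemma~\ref{l-point} only needs the orbit of $p$ to be infinite. Outside $\G p$, the equality in Claim~\ref{c-fw} follows by iterating \eqref{e-gen}, so $E$ can be replaced by $E\cap\G p$. Then $W$ meets every orbit other than $\G p$ because $U_m$ does, and it meets $\G p$ as before.
\end{rem}

\subsection{Differentiable structures}

From now on $\cG=\cD^r$. We use two classical facts about closed manifolds; see \cite[Chapter 2]{Hirsch}.
\begin{enumerate}[(a)]
\item\label{i-open} The $C^1$-diffeomorphisms form an open subset of the space of $C^1$ maps. By the inverse function theorem, those of class $C^r$ are $C^r$-diffeomorphisms.
\item\label{i-whitney} (Whitney) Every $C^r$-manifold, $r\ge1$, has a compatible $C^\infty$ structure.\footnote{This is usually stated for integer $r$. For other $r$, take a $C^1$-diffeomorphism onto a $C^\infty$-manifold, approximate it in the $C^1$ topology by a $C^r$ map, using convolution in charts, and apply \eqref{i-open}.}
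\end{enumerate}
By \eqref{i-whitney}, Theorem~\ref{t-smooth} is the case $\cG=\cD^r$ of the alternative just proved.

It remains to prove the last sentence of Theorem~\ref{t-main}. For this it suffices to compose $\varphi$ with the diffeomorphism $N\to M$ given by the next lemma, applied with $F=\Sing(\varphi)$. The appearance of exotic spheres is as in \cite[Lemma 3.3]{LMT}, but here it plays no part in the construction of $N$.

\begin{lem}\label{l-spheres}
Let $M$ and $N$ be closed $C^r$-manifolds of dimension $d$ with the same underlying space, whose structures agree outside a countable closed set $F$. If every smooth manifold homeomorphic to $\Sph^d$ is diffeomorphic to $\Sph^d$, then $N$ is $C^r$-diffeomorphic to $M$.
\end{lem}

\begin{proof}
Go through the points of $F$ in some enumeration. Around each point not yet covered, choose a closed coordinate ball of $M$ that is disjoint from the previous balls and whose boundary misses $F$. This is possible because all but countably many small radii will do. Finitely many of the interiors, say $B_1,\dots,B_k$, cover $F$, and each $F\cap B_i$ is compact.

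Using the structure of $M$, identify $B_i$ with $\R^d=\Sph^d\setminus\{\infty\}$. The structure of $N$ on $B_i$ is standard outside a compact set. So it extends to a $C^r$ structure $\Sigma_i$ on $\Sph^d$ that is standard near $\infty$. By \eqref{i-whitney} and the hypothesis, there is a $C^r$-diffeomorphism $f_i\colon\Sigma_i\to\Sph^d$.

We can arrange that $f_i$ is the identity near $\infty$. First compose it with an element of $\mathsf{GL}(d+1,\R)$, acting on $\Sph^d$ as the space of rays, so that it fixes $\infty$ with derivative the identity. Then, in a chart centred at $\infty$, replace $f_i(z)$ by
\[f_i(z)+\chi(z/\varepsilon)\,\bigl(z-f_i(z)\bigr),\]
where $\chi$ is a smooth compactly supported function equal to $1$ near $0$. As $z\to0$, the map $z-f_i(z)$ is $o(|z|)$ and its derivative is $o(1)$. So the correction tends to $0$ in the $C^1$ topology as $\varepsilon\to0$, and for small $\varepsilon$ the new map is a $C^r$-diffeomorphism by \eqref{i-open}.

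Now $f_i$ restricts to a $C^r$-diffeomorphism from $B_i\subset N$ to $B_i\subset M$ that is the identity outside a compact set. These maps, extended by the identity outside $B_1\cup\dots\cup B_k$, form a $C^r$-diffeomorphism $N\to M$.
\end{proof}

\begin{rem}
The construction of the spheres $\Sigma_i$ works in every dimension. The manifold $N$ is obtained from $M$ by replacing a large round ball in each $B_i$ with the complement of a standard disc in $\Sigma_i$. Thus $N$ is a connected sum of $M$ with finitely many, possibly exotic, spheres, as observed in \cite[Remark 1.2]{LMT}.
\end{rem}

\end{document}
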